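\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,theorem}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ra}{\rightarrow}

{\theorembodyfont{\rm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exam}[dfn]{Example}
}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{coro}[dfn]{Corollary}

\title{\Large Puncturing smooth varieties and the converse to Vojta's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $U$ be a variety over a number field. Its integral points are
{\em potentially dense} if some model of $U$ has a Zariski dense set of
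points over the ring $\cO_S$ of $S$-integers of some number field $K$.
Vojta's conjecture predicts that this never happens when $U$ is of log
general type. One would like to know which further obstructions exist.

Hassett and Tschinkel \cite{HT} approached this through operations which
should preserve potential density. One is passage to an \'etale cover. It
leads to the {\em strong converse} to Vojta's conjecture: if no \'etale cover
of a variety dominates a variety of log general type, then its points should
be potentially dense. Such varieties are now called {\em weakly special}.
Another operation is {\em puncturing}, the removal of a closed subset of
codimension at least two. The two ideas are compatible only if puncturing
preserves weak specialness. Whether it does is their geometric puncturing
problem.

Bartsch, Javanpeykar and Levin \cite{BJL} found counterexamples to the
geometric and arithmetic puncturing problems among varieties with canonical
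singularities. There, removing the singular locus enlarges the fundamental
group, which cannot happen on a smooth variety. They left the geometric
problem for smooth varieties aside, and conjectured that puncturing a smooth
variety preserves potential density. See \cite{HT} and \cite{MZ} for evidence.

We settle the geometric problem for smooth varieties, in the negative.
{\em There is a weakly special smooth projective threefold $X$, with no
nontrivial \'etale covers, containing a smooth curve $Z$ such that
$X\setminus Z$ dominates a surface of log general type.} In arbitrary
dimension, Hassett and Tschinkel showed that such a target cannot have dimension
one or $\dim X$. We show that every dimension in between occurs (Theorem
\ref{theo:geom}). Consequently Vojta's conjecture, its strong converse, and
arithmetic puncturing for smooth projective varieties cannot all be true.

The failure of the geometric statement gives the arithmetic one unexpected
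strength. Campana \cite{Ca04}, \cite{Ca05} proposed that multiple fibers
obstruct potential density even when they give rise to no \'etale cover. The
basic instance is his orbifold Mordell conjecture, which is open for all curves
of genus at most one with finite multiplicities. It has been deduced from height
inequalities of $abc$ type (\cite{Sm}, \cite{vS}). We deduce it from statements
about Zariski density alone: {\em Vojta's conjecture and puncturing for smooth
varieties imply the orbifold Mordell conjecture whenever all multiplicities are
at least nine} (Theorem \ref{theo:curves}). There is a similar implication for
normal crossings divisors in projective spaces of any dimension (Theorem
\ref{theo:full}).

The strong converse was already known to contradict the $abc$ conjecture
(\cite{BCJW}; see also \cite{BJ}, \cite{J}). We do not disprove it
unconditionally. Our geometric theorem is unconditional, while the arithmetic
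theorems are implications between open conjectures.

Section \ref{sect:gen} fixes terminology and states the conjectures. Section
\ref{sect:geom} contains the counterexamples. In Section \ref{sect:rescale} we
use puncturing to turn points with high contact along a divisor into integral
points on a variety of log general type. Section \ref{sect:curves} treats curves.

\section{Generalities}
\label{sect:gen}

\subsection{Integral points}

Varieties are irreducible, quasi-projective and defined over
$\overline{\bQ}\subset\bC$. A morphism of varieties extends to any given models
once $K$ and $S$ are enlarged. Thus potential density is independent of the
model, and it passes from the source of a dominant morphism to its target.

A smooth variety $W$ is {\em of log general type} if $W=\overline W\setminus D$,
with $\overline W$ smooth and projective, $D$ a normal crossings divisor, and
$K_{\overline W}+D$ big. We always require $\dim W>0$. A smooth projective
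variety is {\em weakly special} if none of its finite \'etale covers admits a
dominant rational map to a variety of general type.

\subsection{The conjectures}

We shall refer to the following assertions. The numbering of \cite{HT} is that
of the arXiv version.
\begin{enumerate}
\item[(V)] Integral points on a variety of log general type are not potentially
dense (Vojta's conjecture; \cite{HT}, Conjecture 2.2).
\item[(C)] Rational points on a weakly special smooth projective variety are
potentially dense (the smooth projective case of \cite{HT}, Problem 3.7).
\item[(P)] If $X$ is smooth and projective with potentially dense rational
points, and $Z\subset X$ is a smooth subvariety of codimension $\ge2$, then
integral points on $X\setminus Z$ are potentially dense (the smooth case of
\cite{HT}, Problem 3.13).
\item[(P$'$)] If $X$ is smooth with potentially dense integral points, and
$Z\subset X$ is closed of codimension $\ge 2$, then integral points on
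$X\setminus Z$ are potentially dense (conjectured in \cite{BJL}).
\end{enumerate}

\begin{rem}\label{rem:campana}
Campana conjectures that potential density is equivalent to being {\em special}
in the sense of \cite{Ca04} and its logarithmic extension. Puncturing a smooth
special variety leaves it special \cite{BJL}. His conjecture therefore implies
both (V) and (P$'$). The results of Sections \ref{sect:rescale} and
\ref{sect:curves} go in the opposite direction.
\end{rem}

\section{Geometry}
\label{sect:geom}

\begin{theo}\label{theo:geom}
Let $2\le k<\delta$ be integers. There exist a smooth projective variety $X$ of
dimension $\delta$ and a smooth subvariety $Z\subset X$ of codimension $k$ such
that

a) $X$ has no nontrivial connected finite \'etale cover;

b) $X$ admits no dominant rational map to a variety of general type;

c) $X\setminus Z$ admits a proper surjective morphism to a smooth variety $W$ of
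log general type, of dimension $k$.
\end{theo}

By \cite{HT}, Proposition 3.12, no such example exists with $\dim W=1$ or
$\dim W=\delta$. Taking products with projective spaces, we may assume that
$\delta=k+1$.

The variety $W$ will be the complement of one quotient singularity in a
projective variety $Y$. We build a smooth genus one fibration over $Y$ whose
fiber over that point is a curve. The device of pulling back an elliptic surface
with a multiple fiber along a pencil with base points comes from Bogomolov and
Tschinkel \cite{BT}. In their threefolds the multiple fibers sweep out a divisor.
Here they must be confined to codimension at least two.

\subsection{The base}

Put $n=k+1$. Let $\bG_m$ act on $s_1,\ldots,s_k,x,y$ with weights
$1,\ldots,1,2n,3n$, and set
$$
\hat Y=\{y^2=x^3+s_1^{6n}+\cdots+s_k^{6n}\}\setminus\{0\}\subset\bA^{k+2},
\qquad Y=\hat Y/\bG_m .
$$
Then $Y$ is a weighted projective hypersurface of dimension $k$. The variety
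$\hat Y$ is smooth, and is homotopy equivalent to the link of an isolated
hypersurface singularity in $\bC^{k+2}$. This link is $(k-1)$-connected
(\cite{Mi}, Theorem 5.2), so $\hat Y$ is simply connected.

The locus $s_1=\cdots=s_k=0$ in $\hat Y$ is the orbit of the point $x=y=1$, with
stabilizer $\mu_n$. Elsewhere the action is free. Let $p\in Y$ be the image of
this orbit and let $W=Y\setminus\{p\}$, a smooth variety.

\begin{prop}\label{prop:W}
The variety $W$ is of log general type.
\end{prop}

{\em Proof.} The same equation defines a Weierstrass fibration
$\overline W\ra\bP^{k-1}$ with fundamental line bundle $\cO(n)$. If $D$ is its
zero section then $W=\overline W\setminus D$. The fibration is smooth along $D$,
so $\overline W$ is smooth. Write $H$ for the pull-back of the hyperplane class.
Then $K_{\overline W}=(n-k)H=H$.

The functions $s_i/s_1$, $x/s_1^{2n}$ and $y/s_1^{3n}$ generate the function
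field. Their poles are bounded by $3(nH_1+D)$, where $H_1=\{s_1=0\}$. Hence
$nH+D$ is big, and so is $n(K_{\overline W}+D)=(nH+D)+(n-1)D$.
\hfill $\square$

\subsection{A Halphen pencil}

Put $m=2n$. Choose nine distinct points $p_i$ on a smooth plane cubic so that the
line bundle $\cO(3)(-\sum p_i)$ on the cubic has order exactly $m$. Let $\Sigma$
be the blow-up of $\bP^2$ in these points and $E$ the proper transform of the
cubic. Thus $\cO_E(E)$ has order $m$. It is classical (see \cite{CD}, Section 2)
that $|mE|$ is a pencil without base points, defining a relatively minimal genus
one fibration whose only multiple fiber is $mE$. All members are connected. By
Kodaira's classification, each member other than $mE$ has a component of
multiplicity one.

Let $\phi$ be the section of $\cO(E)$ defining $E$, and complete $\phi^m$ to a
basis $\phi^m,\gamma$ of the sections of $\cO(mE)$. The function
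$h=\gamma/\phi^m$ on $\Sigma\setminus E$ has finitely many critical values. After
adding a multiple of $\phi^m$ to $\gamma$, none of them is a cube root of $-1$.

Let $T$ be the total space of $\cO(-E)$, with $\bG_m$ acting by scalar
multiplication. Then $\phi$ and $\gamma$ are functions on $T$, of weights $1$ and
$m$. Consider
$$\psi=(\phi,\gamma):T\ra\bA^2 .$$

\begin{prop}\label{prop:psi}
The induced map $T\ra\bA^2\times\Sigma$ is finite. In particular, $\psi$ is
proper. Its fibers are nonempty and connected. Moreover:

a) $\psi^{-1}(0,0)$ is, as a set, the zero section $\Sigma$;

b) every other fiber contains a point at which $\psi$ is smooth;

c) $\psi$ is smooth along $\psi^{-1}(a,b)$ if $a\ne0$ and $b^3=-a^{3m}$;

d) for $b\neq 0$, the fiber $\psi^{-1}(0,b)$ is a smooth curve of genus one.
\end{prop}

{\em Proof.} Locally on $\Sigma$, write $\psi=(\phi_0w,\gamma_0w^m)$, where $w$
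is a fiber coordinate and one of $\phi_0,\gamma_0$ is a unit. This gives
finiteness and a).

Over $a\ne0$, the map $\psi$ is identified with
$$\bG_m\times(\Sigma\setminus E)\ra\bG_m\times\bA^1,\qquad
(a,\sigma)\mapsto(a,a^mh(\sigma)).$$
Its fibers are the members of the pencil other than $mE$. This proves c), and
proves connectedness and b) for these fibers.

Over $(0,b)$ with $b\ne0$ we have $\phi_0=0$ and $\gamma_0w\neq0$. There
$d\phi=w\,d\phi_0$, while $d\gamma$ has a nonzero $dw$ term, so $\psi$ is smooth.
The fiber is the cyclic \'etale cover of $E$ of degree $m$ attached to
$\cO_E(E)$. It is connected because this bundle has order exactly $m$.
\hfill $\square$

\subsection{Proof of Theorem \ref{theo:geom}}

The map $g=(s_1,x):\hat Y\ra\bA^2$ also has weights $(1,m)$. Form
$$\hat X=\hat Y\times_{\bA^2}T,$$
with the diagonal action of $\bG_m$, and let $q:\hat X\ra\hat Y$ be the
projection.

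The map $g$ is smooth except where $y=s_2=\cdots=s_k=0$. At such a point
$s_1\ne0$ and $x^3=-s_1^{3m}$. By Proposition \ref{prop:psi} c), at each point
$(\eta,\tau)\in\hat X$ either $g$ is smooth at $\eta$ or $\psi$ is smooth at
$\tau$. Hence $\hat X$ is smooth of dimension $k+2$. It is connected, since $q$
is proper and surjective with connected fibers.

The action on $\hat X$ is free. This is clear where some $s_i\ne0$. If all
$s_i=0$ then $\gamma(\tau)=x\ne0$, so $\tau$ lies off the zero section and has
trivial stabilizer. The equivariant map $\hat X\ra\hat Y\times\Sigma$ is finite.
Taking invariants, we obtain a geometric quotient
$$X=\hat X/\bG_m,$$
finite over $Y\times\Sigma$ and therefore projective. Since the action is free,
$\hat X\ra X$ is a $\bG_m$-torsor, and $X$ is smooth of dimension $k+1$.

Let $Z$ be the reduced fiber of $X\ra Y$ over $p$. It is the quotient of
$\psi^{-1}(0,1)$ by a free action of $\mu_n$, hence a smooth connected curve of
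genus one. The map $X\setminus Z\ra W$ is proper and surjective. With Proposition
\ref{prop:W}, this proves c).

We turn to a). A connected finite \'etale cover of $X$ pulls back to a connected
finite \'etale cover $\hat X'\ra\hat X$ of the same degree. Let
$$\hat X'\ra\hat Y'\ra\hat Y$$
be the Stein factorization, so that $\hat Y'$ is normal and irreducible. Take
$\eta\in\hat Y$ with $g(\eta)\ne0$. Each connected component of the fiber of
$\hat X'$ over $\eta$ surjects onto the connected fiber $q^{-1}(\eta)$. By
Proposition \ref{prop:psi} b), it contains a point at which $\hat X'\ra\hat Y$ is
smooth. Thus $\hat Y'\ra\hat Y$ has a local analytic section through every point
above $\eta$. By normality it is a local isomorphism at these points.

The set $g^{-1}(0)$ is nonempty and has codimension two in $\hat Y$. Purity of
the branch locus shows that $\hat Y'\ra\hat Y$ is \'etale, and hence an
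isomorphism. So all fibers of $\hat X'\ra\hat Y$ are connected. Over a point of
$g^{-1}(0)$, the reduced fiber is an \'etale cover of the simply connected surface
$\Sigma$. The cover therefore has degree one.

Finally, a variety of general type is not covered by curves of geometric genus at
most one. The general fibers of $X\ra Y$ and of $\overline W\ra\bP^{k-1}$ are
smooth connected curves of genus one. A dominant rational map from $X$ to a
variety of general type would thus factor through $Y$, then through $\bP^{k-1}$,
and would be constant. This proves b).
\hfill $\square$

\begin{coro}\label{coro:three}
Assertions {\rm (V)}, {\rm (C)} and {\rm (P)} cannot all hold. This remains so if
{\rm (V)} is restricted to surfaces and the other two to threefolds.
\end{coro}

{\em Proof.} Take $k=2$ and $\delta=3$. By a) and b), $X$ is weakly special. Then
(C) and (P) give potential density on $X\setminus Z$, hence on $W$. This
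contradicts (V).
\hfill $\square$

\begin{rem}
For $k=2$, the only instance of (V) which is used concerns the solutions of
$y^2=x^3+s_1^{18}+s_2^{18}$ in $\cO_S$ with $s_1,s_2$ coprime. By the result
quoted in Remark \ref{rem:campana}, the varieties $X$ are not special. Campana's
conjecture thus singles out (C) as the false assertion.
\end{rem}

\section{The rescaling method}
\label{sect:rescale}

Let $D=\sum_\alpha D_\alpha\subset\bP^N$, $N\geq 1$, be a simple normal crossings
divisor of degree $d\ge N+2$. Choose equations $F_\alpha$ for its components,
with coefficients in $\cO_S$, and put $F=\prod F_\alpha$.

\begin{dfn}
A point $x\in\bP^N(K)$ outside $D$ is {\em $m$-full} if, for every $\alpha$ and
every prime $\fp\notin S$, the integer $\ord_\fp F_\alpha(x)$ is zero or at least
$m$. Here the coordinates of $x$ are chosen to be primitive at $\fp$.
\end{dfn}

These are the Campana points of $(\bP^N,(1-\frac1m)D)$ outside $D$. They remain
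$m$-full when $K$ and $S$ are enlarged.

\begin{theo}\label{theo:full}
Let $c$ be an integer with $c(d-N-1)>N+1$, and put $m=cd$. If {\rm (V)} and
{\rm (P$'$)} hold, then the $m$-full points are not Zariski dense in $\bP^N$, for
any $K$ and $S$.
\end{theo}

\begin{exam}
Here is the idea, in a case where all multiplicities are divisible by $d$. If
$F(x)=a^d$ and $F(x')=b^d$, then $v=bx$ and $v'=ax'$ solve $F(v)=F(v')$. These
vectors are not primitive. However, when $a$ and $b$ are coprime and $D$ is
smooth, they vanish modulo a good prime only at smooth points of this
hypersurface, along a locus of codimension $N+1$. Puncturing removes that locus
and promises primitive solutions.
\end{exam}

Rescaling to obtain imprimitive solutions is familiar from generalized Fermat
equations (see \cite{DG}). Monomials in auxiliary variables were used to record
multiplicities by Vojta \cite{Vo}, in deriving $abc$ from his height inequality.
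The variety $U$ below is a form of the Campana space of Bartsch and Javanpeykar
\cite{BJ}.

For the rest of this section put $n=m+1$. The indices $i,j,l$ run over $\bZ/n\bZ$.
For $i\neq j$, let $r_{ij}\in\{0,\ldots,m-1\}$ be the residue of $j-i-1$. For
fixed $i$, each value occurs for exactly one $j$. Fix a linear form $L$ over
$\cO_S$ which does not divide $F$. We write $dF$ for the vector of partial
derivatives of $F$, and we always take $S$ so large that $\cO_S$ is principal and
has infinitely many units.

\subsection{Coprime values}

\begin{prop}\label{prop:coprime}
Assume {\rm (P$'$)}, and that the $m$-full points are Zariski dense. After
enlarging $K$ and $S$, there is a set of tuples $(x_i)\in(\cO_S^{N+1})^n$, with
dense image in $(\bP^N)^n$, such that

a) $F(x_i)=u_i\prod_{j\ne i}a_{ij}^{\,m+r_{ij}}\neq0$, with $u_i\in\cO_S^*$ and
$a_{ij}\in\cO_S$;

b) $dF(x_i)$ is nonzero modulo every prime of $\cO_S$;

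c) $F(x_i)$ is coprime to $F(x_j)L(x_j)$ whenever $i\ne j$.
\end{prop}

{\em Proof.} Let $U$ be defined by the equations
$$F_\alpha(x)=u_\alpha\prod_{r=0}^{m-1}b_{\alpha r}^{\,m+r},\qquad
x\in\bA^{N+1}\setminus\{0\},\quad u_\alpha\in\bG_m,\quad b_{\alpha r}\in\bA^1 .$$
It is flat over $\bA^{N+1}\setminus\{0\}$, being a base change of a product of
nonconstant monomial maps to $\bA^1$. Its generic fiber is a torus, so it is
irreducible. It is also smooth. Indeed, an equation with $F_\alpha(x)\ne0$ has
nonzero derivative in its own variable $u_\alpha$, and the vectors $dF_\alpha(x)$
with $F_\alpha(x)=0$ are linearly independent.

Every integer $\geq m$ is a sum of integers between $m$ and $2m-1$. Thus each
$m$-full point lifts to $U(\cO_S)$. We may multiply $x$ and the $b_{\alpha r}$ by
arbitrary units, adjusting the $u_\alpha$. The lifts of a point are then dense in
its fiber under $U\ra\bP^N$. Hence $U(\cO_S)$ is dense.

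Remove from $U^n$ the loci
$$\{dF(x_i)=0\}\qquad\text{and}\qquad\{F(x_i)=F(x_j)L(x_j)=0\},\quad i\ne j.$$
By flatness they have codimension at least two. By (P$'$), the complement has
potentially dense integral points. On this complement, $dF(x_i)$ and
$(F(x_i),F(x_j)L(x_j))$ define morphisms to $\bA^{N+1}\setminus\{0\}$ and
$\bA^2\setminus\{0\}$. Spreading these out, along with the inclusion into $U^n$,
gives a dense subset of $U^n(\cO_S)$ satisfying b) and c). Discard the points
with some $F(x_i)=0$. To obtain a), take $u_i=\prod_\alpha u_\alpha$ and
$a_{ij}=\prod_\alpha b_{\alpha,r_{ij}}$ in the $i$-th factor.
\hfill $\square$

\subsection{An auxiliary variety}

Introduce variables $v_j\in\bA^{N+1}$, $u_j\in\bG_m$, $t_j\in\bA^1$, and
$z_{ij},w_{ij}\in\bA^1$ for $i\ne j$. Consider the affine scheme over $\cO_S$
defined by
\begin{equation}\label{eq:X}
F(v_j)=u_j\prod_{l\ne j}z_{lj}\,z_{jl}^{\,c}\,w_{jl}^{\,r_{jl}},\qquad
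L(v_j)=t_j\prod_{l\ne j}w_{lj}\qquad(j\in\bZ/n\bZ).
\end{equation}
Let $X$ be the union of the following open subschemes:
\begin{itemize}
\item $X^\circ$, where all the $z$'s and $w$'s are invertible;
\item $X_i$, for each $i$, where $dF(v_i)\ne0$ and where $t_j$, $z_{jl}$ and
$w_{jl}$ are invertible for all $j\ne i$ and $l\neq j$.
\end{itemize}
Geometric statements about these schemes refer to their geometric generic fibers.

\begin{prop}\label{prop:X}
The scheme $X$ is a smooth variety. If there is a set of tuples as in Proposition
\ref{prop:coprime}, then $X(\cO_S)$ is Zariski dense.
\end{prop}

{\em Proof.} On $X^\circ$ we can solve (\ref{eq:X}) for $u_j$ and $t_j$. So
$X^\circ$ is the product of $\{v\in\bA^{N+1}:F(v)\ne0\}^n$ with the torus having
coordinates $z_{ij},w_{ij}$. It is smooth and irreducible.

On $X_i$, the equations with $j\ne i$ express $z_{ij}$ and $w_{ij}$ as $F(v_j)$
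and $L(v_j)$, multiplied by monomials in the invertible variables other than
$u_i$. The second equation with $j=i$ determines $t_i$. One equation remains.
After multiplying $u_i$ by a monomial in the other invertible variables, we find
that $X_i$ is the product of a torus with
\begin{equation}\label{eq:chart}
\Big\{F(v_i)=u\prod_{j\ne i}F(v_j)^cL(v_j)^{r_{ij}},\quad dF(v_i)\ne0\Big\}
\subset(\bA^{N+1})^n\times\bG_m .
\end{equation}
The projection from (\ref{eq:chart}) which forgets $v_i$ is smooth. Hence $X_i$
is smooth, and the open subset
$$X_i\cap X^\circ=\Big\{\prod_{j\ne i}F(v_j)L(v_j)\ne0\Big\}$$
is dense in it. So $X$ is smooth and irreducible.

Given a tuple as in Proposition \ref{prop:coprime}, put
$$v_j=\Big(\prod_{l\ne j}a_{lj}\Big)x_j,\qquad z_{ij}=a_{ij}^d,\qquad
w_{ij}=a_{ij},\qquad t_j=L(x_j),$$
and keep the units $u_j$. Since $m=cd$, property a) gives (\ref{eq:X}). We check
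that the reduction modulo each prime $\fp\notin S$ lies in $X$. If $\fp$ divides
none of the $F(x_i)$, all the $a_{ij}$ are units at $\fp$, and the reduction lies
in $X^\circ$. Suppose that $\fp$ divides $F(x_i)$. By c), the elements $t_j$ and
$a_{jl}$ are units at $\fp$ for all $j\ne i$. In particular $v_i$ is a unit
multiple of $x_i$, so b) gives $dF(v_i)\not\equiv0$. The reduction then lies in
$X_i$.

We have obtained points of $X(\cO_S)$ which lie generically in $X^\circ$ and have
dense image in $(\bP^N)^n$. We may multiply each $v_j$, $z_{ij}$ and $w_{ij}$ by
an arbitrary unit, adjusting the $u_j$ and $t_j$. This preserves $X(\cO_S)$ and
yields a dense subset of the corresponding fiber of $X^\circ\ra(\bP^N)^n$.
\hfill $\square$

\subsection{The second puncture}

\begin{prop}\label{prop:punct}
There is a closed subset $Z\subset X$ of codimension at least two such that
$X\setminus Z$ admits a dominant morphism to a variety of log general type.
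\end{prop}

{\em Proof.} Put $P=(\bP^N)^n$. Let $B=\sum B_j$, where $B_j$ is the pull-back of
$D$ from the $j$-th factor. This divisor has simple normal crossings. The vectors
$v_j$ define a dominant rational map $X\dashrightarrow P$. We first determine the
prime divisors $G\subset X$ whose generic point maps into $B$.

Such a divisor does not meet $X^\circ$. So it meets some $X_i$, where it is a
component of $\{F(v_j)=0\}$ or $\{L(v_j)=0\}$ for some $j\ne i$. The projection
forgetting $v_i$ is smooth, and $FL$ is squarefree. Thus exactly one of the
functions $F(v_j),L(v_j)$ with $j\ne i$ vanishes along $G$, and it does so to
order one. Call it $M(v_j)$, and let $e$ be its exponent in (\ref{eq:chart}):
$$e=c\quad\text{if }M=F,\qquad e=r_{ij}\quad\text{if }M=L.$$
We have $e>0$, as otherwise $G$ would not map into $B$.

In the chart (\ref{eq:chart}), $G$ is a component of $\{F(v_i)=M(v_j)=0\}$, with
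all other coordinates free, including $u$. It therefore dominates a component
$\Gamma$ of the corresponding codimension two locus in $P$. Let $f$ and $f'$ be
local equations in $P$ for $F(v_i)=0$ and $M(v_j)=0$ at the generic point of
$\Gamma$. Then
$$\ord_G f=e,\qquad\ord_G f'=1.$$
The restriction of $f/f'^e$ to $G$ is $u$ times a nonzero function of the $v$'s,
so it is transcendental over the function field of $\Gamma$. It follows that $G$
dominates the exceptional divisor $G'$ of the weighted blow-up of $\Gamma$ with
weights $(e,1)$.

There are finitely many such $G$. Choose a birational morphism
$\mu:\tilde P\ra P$, with $\tilde P$ smooth and projective, such that all the
$G'$ appear on $\tilde P$ and $\mu^{-1}(B)$ has normal crossings. Let $\tilde B$
be the sum of the components of $\mu^{-1}(B)$ other than the $G'$, and put
$$W=\tilde P\setminus\tilde B .$$
The map $X\dashrightarrow\tilde P$ is defined at the generic point of every prime
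divisor of $X$, and it sends each of these points into $W$. So it restricts to a
dominant morphism $X\setminus Z\ra W$, with $Z$ of codimension at least two.

It remains to see that $K_{\tilde P}+\tilde B$ is big. Put $\theta=c/(c+1)$. Our
hypothesis on $c$ says that $\theta d>N+1$, so $K_P+\theta B$ is ample. For a
prime divisor $R\subset\tilde P$, let $a(R)$ be its log discrepancy with respect
to $(P,\theta B)$. The coefficient of $R$ in
\begin{equation}\label{eq:diff}
K_{\tilde P}+\tilde B-\mu^*(K_P+\theta B)
\end{equation}
is $a(R)$ if $R\subset\tilde B$, and $a(R)-1$ otherwise. We always have
$a(R)\ge0$, because $B$ has normal crossings and $\theta<1$. If $R$ does not map
into $B$ then $a(R)\ge1$, because $P$ is smooth. The remaining divisors are the
$G'$, for which
$$
a(G')=\begin{cases}
(c+1)(1-\theta)=1&\text{if }M=F,\\
r_{ij}(1-\theta)+1\ge1&\text{if }M=L.
\end{cases}
$$
Thus (\ref{eq:diff}) is effective, and $W$ is of log general type.
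\hfill $\square$

\

{\em Proof of Theorem \ref{theo:full}.} Suppose that the $m$-full points are
dense. By Propositions \ref{prop:coprime} and \ref{prop:X}, the smooth variety
$X$ has potentially dense integral points. By (P$'$), so does the variety
$X\setminus Z$ of Proposition \ref{prop:punct}. Hence so does $W$, contrary to
(V).
\hfill $\square$

\section{Orbifold curves}
\label{sect:curves}

Let $C$ be a smooth projective curve and $\Delta=\sum(1-1/m_i)p_i$, with distinct
points $p_i$ and multiplicities $2\le m_i\le\infty$. Fix a smooth model over
$\cO_S$ on which the $p_i$ are disjoint sections. A {\em Campana point} is a point
of $C(K)\setminus\{p_i\}$ whose intersection number with each $p_i$, at each prime
outside $S$, is zero or at least $m_i$. The orbifold Mordell conjecture
\cite{Ca05} asserts that if $\deg(K_C+\Delta)>0$, these points are finite in
number for all $K$ and $S$.

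\begin{theo}\label{theo:curves}
Assertions {\rm (V)} and {\rm (P$'$)} imply the orbifold Mordell conjecture for
every $(C,\Delta)$ whose multiplicities are all at least $9$.
\end{theo}

{\em Proof.} In genus at least two, Faltings' theorem applies. In genus zero,
$\Delta$ has at least three points. Keep three of them and apply Theorem
\ref{theo:full} with $N=1$ and $d=c=3$.

In genus one, take $p_1$ as the origin. Enlarge $K$ and $S$ so that $2$ is a unit
and $C$ has good reduction, with equation $y^2=(x-e_1)(x-e_2)(x-e_3)$. Since
$C(K)/2C(K)$ is finite, there is a finite extension $K'$ with
$C(K)\subset2C(K')$. Suppose that $2Q$ is a Campana point, with $Q\in C(K')$.
Multiplication by $2$ is \'etale on the model. So $Q$ meets each of the four
disjoint $2$-torsion sections with multiplicity zero or at least $m_1$, at every
prime not above $S$. Then $x(Q)$ is $2m_1$-full with respect to
$\{e_1,e_2,e_3,\infty\}$. By the genus zero case, there are finitely many such
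$Q$.
\hfill $\square$

\begin{rem}
The bound improves with the number of points. On $\bP^1$, Theorem \ref{theo:full}
applies to four points of multiplicity at least $8$ (take $c=2$) and to five
points of multiplicity at least $5$ (take $c=1$). By the first of these, a single
point of multiplicity at least $4$ suffices in genus one.
\end{rem}

\begin{coro}
Assume {\rm (V)} and {\rm (P$'$)}. Then there are only finitely many triples
$(x^p,y^q,z^r)$ of coprime positive integers with $x^p+y^q=z^r$, as the exponents
range over all $p,q,r\ge9$.
\end{coro}

{\em Proof.} The point $(x^p:z^r)\in\bP^1(\bQ)$ determines the triple, and is
$9$-full with respect to $\{0,1,\infty\}$.
\hfill $\square$

\

For fixed exponents, this finiteness is a theorem of Darmon and Granville
\cite{DG}, proved by lifting to a cover which depends on $(p,q,r)$. In the
argument above puncturing takes the place of that cover, and one variety of log
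general type accounts for all the exponents at once.

\begin{thebibliography}{99}

\bibitem{BCJW} F. Bartsch, F. Campana, A. Javanpeykar, O. Wittenberg,
{\em The Weakly Special Conjecture contradicts orbifold Mordell, and hence the
abc conjecture}, arXiv:2410.06643.

\bibitem{BJ} F. Bartsch, A. Javanpeykar, {\em Weakly special varieties, Campana
stacks, and remarks on Orbifold Mordell}, arXiv:2603.28745.

\bibitem{BJL} F. Bartsch, A. Javanpeykar, A. Levin, {\em Symmetric products and
puncturing Campana-special varieties}, Proc. London Math. Soc. {\bf 131} (2025);
arXiv:2412.14931.

\bibitem{BT} F. Bogomolov, Yu. Tschinkel, {\em Special elliptic fibrations}, in:
The Fano Conference, Univ. Torino (2004), 223--234.

\bibitem{Ca04} F. Campana, {\em Orbifolds, special varieties and classification
theory}, Ann. Inst. Fourier {\bf 54} (2004), 499--630.

\bibitem{Ca05} F. Campana, {\em Fibres multiples sur les surfaces: aspects
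g\'eom\'etriques, hyperboliques et arithm\'etiques}, Manuscripta Math. {\bf 117}
(2005), 429--461.

\bibitem{CD} S. Cantat, I. Dolgachev, {\em Rational surfaces with a large group
of automorphisms}, J. Amer. Math. Soc. {\bf 25} (2012), 863--905.

\bibitem{DG} H. Darmon, A. Granville, {\em On the equations $z^m=F(x,y)$ and
$Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. {\bf 27} (1995), 513--543.

\bibitem{HT} B. Hassett, Yu. Tschinkel, {\em Density of integral points on
algebraic varieties}, arXiv:math/0003062.

\bibitem{J} A. Javanpeykar, {\em Calabi--Yau fibrations and orbifold Mordell},
arXiv:2611.27727.

\bibitem{MZ} D. McKinnon, Y. Zhu, {\em The arithmetic puncturing problem and
integral points}, arXiv:1806.03180.

\bibitem{Mi} J. Milnor, {\em Singular points of complex hypersurfaces}, Ann. of
Math. Studies {\bf 61}, Princeton (1968).

\bibitem{vS} S. van Schaick, {\em From polynomial abc to Campana's Orbifold
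Mordell Conjecture}, arXiv:2612.18281.

\bibitem{Sm} A. Smeets, {\em Insufficiency of the \'etale Brauer--Manin
obstruction: towards a simply connected example}, Amer. J. Math. {\bf 139}
(2017), 417--431.

\bibitem{Vo} P. Vojta, {\em On the ABC conjecture and Diophantine approximation
by rational points}, Amer. J. Math. {\bf 122} (2000), 843--872.

\end{thebibliography}

\end{document}
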